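\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Optimal route planning on a random grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Route planners answer distance queries by joining a few precomputed shortcuts. We determine how many shortcuts are needed on the directed $N\times N$ grid with i.i.d.\ exponential weights, that is, in exponential last passage percolation. If every optimal path is to be made of at most $h$ shortcuts, the answer is of order $N^{2+\theta_h}$, where $\theta_{2k}=4/(3\cdot5^k-3)$ and $\theta_{2k+1}=4/(5^{k+1}-3)$. In particular, optimal hub labels have order $N^{1/3}$ entries, against order $N$ for worst-case weights, and we show that no other kind of distance label is shorter by more than a constant factor. We also construct an exact distance oracle of linear expected size with expected query time $O(\log\log N)$. All pairs of vertices are covered, which requires a coalescence estimate that is uniform up to the coordinate axes.
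\end{abstract}

\section{Introduction}

A route planner does not search the whole map when it is asked for a distance. It stores the lengths of selected optimal paths, called shortcuts, and assembles its answer from a few of them. This works very well on real roads, although worst-case bounds give little reason to expect it, as we recall in Section \ref{sc:naive}. It is therefore natural to ask what the best possible performance is when the costs are random. The aim of this paper is to answer this question for a planar grid.

A set of shortcuts from which every optimal path can be assembled in $h$ pieces is an exact \emph{$h$-hopset}. The case $h=2$ is the hub labelling of Cohen, Halperin, Kaplan and Zwick \cite{CHKZ}, and the transit node method of Bast, Funke, Sanders and Schultes \cite{BFSS} uses three pieces. Gupta, Kosowski and Viennot \cite{GKV} study exact hopsets for general $h$.

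Abraham, Delling, Fiat, Goldberg and Werneck \cite{ADFGW} bound the cost of such methods through the highway dimension of the graph, and Kosowski and Viennot \cite{KV} through its skeleton dimension. These parameters can be large on grids, a difficulty discussed by Blum, Funke and Storandt \cite{BFS}. The weights matter greatly: \cite{KV} gives weightings of the $N\times N$ grid with skeleton dimension $O(\log N)$ and with skeleton dimension of order $N$. To our knowledge, the optimal size for i.i.d.\ weights was not known for any $h\ge2$.

Gavoille, Peleg, P\'erennes and Raz \cite{GPPR} showed that weighted planar graphs on $N^2$ vertices can require distance labels of $\Omega(N)$ bits. For centralised data structures, Charalampopoulos et al.\ \cite{CGLMPWW} achieve, on every planar graph, either space $N^{2+o(1)}$ and polylogarithmic query time, or near-linear space and query time $N^{o(1)}$.

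We work with exponential last passage percolation (LPP), where the geometry of optimal paths is well understood. Their local fluctuations and coalescence were studied by Basu, Sarkar and Sly \cite{BSS}. Basu, Hoffman and Sly \cite{BHS} showed that only a tight number of distinct optimal paths cross the middle of an $n\times n^{2/3}$ parallelogram. Splitting the directions into $n^{1/3}$ sectors, and using such a bound in each, is a technique of \cite{BHS}, of Bal\'azs, Basu and Bhattacharjee \cite{BBB}, and of Bal\'azs, Bhattacharjee, Das and Harper \cite{BBDH}. We apply it at several scales at once. The estimates in those papers are for directions away from the axes, whereas a data structure has to serve every pair. We prove a uniform version, using the random walk comparison of Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS} and the exit point method of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. Doubly exponentially growing scales, which we also use, appear in the hopsets of \cite{GKV}.

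We answer three questions.
\begin{enumerate}
\item How many shortcuts are needed for $h$ hops, and how many hops for a nearly linear number of shortcuts (Section \ref{sc:hop})?
\item Can exact queries be answered quickly in linear space (Section \ref{sc:oracle})?
\item How long must a distance label be (Section \ref{sc:label})?
\end{enumerate}
Our proofs rely on the solvability of the directed exponential model. We expect the same exponents in undirected first passage percolation, but do not prove this.

\subsection{A na\"ive scheme}\label{sc:naive}

Every path from the left half of the grid to the right half meets the middle column. Let each vertex store its distances to or from that column, and repeat inside both halves, cutting alternately along rows and columns. This gives a $2$-hopset with $O(N)$ shortcuts per vertex, whatever the weights.

The scheme ignores coalescence, and the following heuristic shows what it loses. Long paths with a given direction, which start in a common $n\times n^{2/3}$ parallelogram, soon merge into $O(1)$ roads. There are $N^2n^{-5/3}$ such parallelograms. At a larger scale $n'$ one has to tell $(n')^{1/3}$ directions apart. Joining the roads of scale $n$ to those of scale $n'$ should thus cost $(n')^{1/3}n^{-5/3}$ shortcuts per vertex. With a budget of $S$ per vertex, one hop leads from scale $n$ to scale $S^3n^5$. We will prove that this can be achieved and cannot be beaten.

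\section{Model, notation and results}

Let $(\omega_z)_{z\in\ZZ^2}$ be i.i.d.\ Exp(1) variables. For $u\le v$ in the coordinatewise order, the \emph{passage time} $T(u,v)$ is the largest total weight of an up-right path from $u$ to $v$, the weight of $u$ not being counted. We put $T(u,v)=-\infty$ if $u\not\le v$, and $L(u,v)=\omega_u+T(u,v)$. The a.s.\ unique maximising path is the \emph{geodesic} $\Gamma(u,v)$. For $u\le v$,
\begin{equation}\label{eq:super}
T(u,w)+T(w,v)\le T(u,v),\quad\text{with equality if and only if }w\in\Gamma(u,v).
\end{equation}
By uniqueness, two geodesics intersect in a single subpath if at all. Hence a geodesic whose endpoints lie below another geodesic stays weakly below it. We refer to this as \emph{planarity}. The law of the family of geodesics is invariant under translations, the half turn, and the exchange of coordinates.

A \emph{query} is a pair $u\le v$ in $\{0,\dots,N\}^2$. All up-right paths from $u$ to $v$ have the same number of steps, so geodesics are the shortest paths when the edges into $z$ have length $K-\omega_z$, with $K$ large.

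An \emph{$h$-hopset} is a set of pairs of vertices, called \emph{shortcuts}, with the following property. For every query there are vertices $u=w_0\le w_1\le\dots\le w_h=v$ on $\Gamma(u,v)$ such that each pair $(w_j,w_{j+1})$ is a shortcut, a lattice edge, or a repeated vertex. Let $M_h(N)$ be the least size of an $h$-hopset, chosen with full knowledge of the weights. For $k\ge1$ put
\[
\theta_{2k}=\frac4{3\cdot5^k-3},\qquad\theta_{2k+1}=\frac4{5^{k+1}-3}.
\]
The first values are $\theta_2=\frac13$, $\theta_3=\frac2{11}$, $\theta_4=\frac1{18}$ and $\theta_5=\frac2{61}$.

\begin{theorem}\label{th:hop}
For each $h\ge2$ there are $c_h,C_h>0$ such that, for all large $N$,
\[
c_hN^{2+\theta_h}\le\EE M_h(N)\le C_hN^{2+\theta_h}.
\]
Moreover, $\log\bigl(M_h(N)/N^{2+\theta_h}\bigr)$ is tight as $N\to\infty$.
\end{theorem}

We can also let $h$ grow. All logarithms are natural.

\begin{theorem}\label{th:loglog}
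Fix $A\ge3$, and let $h_N$ be the least $h$ with $M_h(N)\le N^2(\log N)^A$. Then $h_N/\log\log N\to2/\log5$ in probability.
\end{theorem}

A hopset does not say which shortcuts to use for a given query. The next theorem shows that they can be found quickly. We use a random access machine in which a word holds an $O(\log N)$-bit integer or a passage time. Passage times are only added and compared.

\begin{theorem}\label{th:oracle}
There is a data structure, computable from the weights in polynomial time and of expected size $O(N^2)$ words, that returns $T(u,v)$ exactly for every query. Each fixed query takes expected time $O(\log\log N)$. With probability at least $1-1/N$, all queries take time $(\log N)^{O(1)}$.
\end{theorem}

A \emph{distance labelling} gives each vertex a binary string, which may be any measurable function of the weights. A decoder that does not see the weights must a.s.\ recover $T(u,v)$ to within $N^{-3}$, for every query, from the strings of $u$ and $v$. The \emph{length} of the labelling is the maximum over the vertices of the expected length of the string.

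\begin{theorem}\label{th:label}
There are $c,C>0$ such that the following holds for all large $N$. Some distance labelling has length at most $CN^{1/3}\log N$, and every distance labelling has length at least $cN^{1/3}\log N$.
\end{theorem}

\subsection{Further notation and a coalescence result}

From now on $c,C$ are positive absolute constants that may change from line to line. Distances from a line are measured vertically. The width of a geodesic of slope $s$ over $n$ columns is of order
\[
W(n,s)=1+(ns)^{2/3}.
\]
For a query, let $D=v_1-u_1$, let $\ell_{uv}$ be the line through $u$ and $v$, viewed as a function of the column, and let $s$ be its slope. The query is \emph{flat} if $D\ge32$ and $s\le1$. Up to an exchange of coordinates, every query is flat or has both displacements less than $32$. The latter queries can be stored directly, at a cost of $O(1)$ per vertex. Our constructions therefore only need to treat flat queries.

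A \emph{scale} is one of the numbers $1,4,16,\dots$. For a flat query and a scale $4\le n\le D/8$, define the \emph{departure corridor} $\kappa=(n,i,a,b)$ as follows:
\begin{itemize}
\item $i=\lfloor(ns)^{1/3}\rfloor$, and the \emph{width} of $\kappa$ is $W=1+i^2$;
\item $a$ is the multiple of $n$ in $[u_1+n,u_1+2n)$;
\item $b$ is the multiple of $W$ with $b\le\ell_{uv}(a)<b+W$.
\end{itemize}
With $\sigma=i^3/n$ we have $W=W(n,\sigma)$ and
\begin{equation}\label{eq:slope}
0\le s-\sigma\le5W/n.
\end{equation}
For each column $x\in[a,a+n)$, collect the last vertex of $\Gamma(u,v)$ in column $x$, over all queries with corridor $\kappa$. The \emph{gate} $H(\kappa)$ is a smallest one of these $n$ sets. \emph{Arrival corridors} and their gates are defined in the same way after a half turn of the grid. By convention, the departure and arrival corridors of scale $1$ are $u$ and $v$ themselves, with gates $\{u\}$ and $\{v\}$.

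Corridors are deterministic and gates are random. Every geodesic visits the gates of all its corridors.

\begin{theorem}\label{th:gate}
For all $N$, every corridor $\kappa$ and all $t\ge1$,
\[
\PP(|H(\kappa)|>t)\le C\exp(-ct^{1/18}).
\]
\end{theorem}

\section{Bounds for the size of a gate}

We first confine all the geodesics of a corridor to a tube. We then show that a slab of this tube has few crossing points with probability at least one half. A gate may be placed in any of several independent slabs, and this gives the tail bound.

\begin{lemma}\label{lm:wedge}
Let $n\ge1$ and $x_0$ be integers, let $\ell$ be a line of slope $\sigma\in[0,1]$, and put $W=W(n,\sigma)$. Consider the wedge
\[
\bigl\{(x,y):x\ge x_0,\ |y-\ell(x)|\le\bigl(11+5(x-x_0)/n\bigr)W\bigr\}.
\]
For $r\ge1$, with probability at least $1-C\exp(-cr^{1/3})$, every geodesic with both endpoints in the wedge stays within $rW$ of $\ell$ in the columns $[x_0,x_0+3n]$.
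\end{lemma}

\begin{proof}
It is enough to take $r\ge30$ and prove the claim with $3rW$ in place of $rW$. Put $s_\pm=\sigma\pm6W/n$. Then $s_+\le13$ and $W(n,s_+)\le5W$. Start the semi-infinite geodesic of slope $s_+$ from $(x_0,\lceil\ell(x_0)+rW\rceil)$, and apply Proposition \ref{pr:sup} with $r/10$. Outside an event of the allowed probability, its height above $\ell$ in column $x_0+x$ lies between
\[
(r/2+5x/n)W\quad\text{and}\quad(3r/2+1+7x/n)W
\]
for all $x\ge0$. So it stays above the wedge, and within $3rW$ of $\ell$ for $x\le3n$. Planarity gives the upper bound.

If $s_->0$, the lower bound follows in the same way. Otherwise $n\sigma\le6W$. A geodesic never goes below its starting point, so in the given columns it is then at most $26W+18W$ below $\ell$.
\end{proof}

Taking $\ell=\ell_{uv}$, and using the half turn, we get for every flat query and all $m,r\ge1$
\begin{equation}\label{eq:local}
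\PP\left(\begin{array}{c}\Gamma(u,v)\text{ is within }rm^{2/3}\text{ of }\ell_{uv}\text{ in all columns}\\ \text{at distance at most }m\text{ from }u_1\text{ or from }v_1\end{array}\right)\ge1-C\exp(-cr^{1/3}).
\end{equation}

\begin{lemma}\label{lm:slab}
Let $n\ge1$ be an integer, $r\ge1$, $\ell$ a line of slope $s\in[0,1]$, and $W=W(n,s)$. Let $V_x$ be the set of vertices of column $x$ within $rW$ of $\ell$. Let $X$ be the set of $z\in V_0$ such that some geodesic from $V_{-n}$ to $V_{n+1}$ steps from $z$ to $z+(1,0)$. Then $\PP(|X|\le Cr^3)\ge1/2$.
\end{lemma}

\begin{proof}
Let $R=Kr$, with $K$ a large absolute constant. If $ns<2RW$, then $ns\le(4R)^3$, and $|X|\le2rW+1\le Cr^3$. So assume $ns\ge2RW$, and put
\[
s_\pm=s\pm RW/n\in[s/2,3s/2].
\]
Let $I$ be the set of rows within $(r+2)W$ of $\ell(0)$. These rows lie above $V_{-n}$ and below $V_{n+1}$. For $y-1,y\in I$, $u\in V_{-n}$ and $v\in V_{n+1}$, define
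\[
J_y(v)=L((1,y-1),v)-L((1,y),v),\qquad\tilde J_y(u)=L(u,(0,y))-L(u,(0,y-1)).
\]
With the Busemann functions of the Appendix, put $J^\pm_y=B^{s_\pm}((1,y-1),(1,y))$.

Consider the geodesic of slope $s_+$ from the lowest vertex of $\{1\}\times I$, and the geodesic of slope $s_-$ from the highest. If $K$ is large, Proposition \ref{pr:one} shows that, with probability at least $7/8$, the first passes above $V_{n+1}$ and the second below it. By planarity the same then holds from every vertex of $\{1\}\times I$. We claim that on this event
\begin{equation}\label{eq:sand}
J^+_y\le J_y(v)\le J^-_y\qquad\text{for all such }y\text{ and }v.
\end{equation}
Write $z'=(1,y-1)$ and $z=(1,y)$. The geodesic of slope $s_+$ from $z'$ meets $\Gamma(z,v)$ at some vertex $p$, and \eqref{eq:super} gives
\[
J_y^+\le L(z',p)-L(z,p)\le J_y(v).
\]
The geodesic of slope $s_-$ from $z$ meets $\Gamma(z',v)$, which gives the other inequality.

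After a half turn, we obtain variables $\tilde J_y^\pm$ such that $\tilde J^+_y\le\tilde J_y(u)\le\tilde J^-_y$ for all $y$ and $u$, again with probability at least $7/8$. The $J^\pm$ depend on the columns $x\ge1$, and the $\tilde J^\pm$ on the columns $x\le0$.

Suppose that both events hold and $(0,y_0)\in X$. For some $u$ and $v$, the row $y_0$ maximises $y\mapsto L(u,(0,y))+L((1,y),v)$. The increments of this function are $\tilde J_y(u)-J_y(v)$. Therefore
\begin{equation}\label{eq:walks}
\sum_{y=y_0+1}^{y_0+k}(\tilde J_y^+-J_y^-)\le0\quad\text{and}\quad\sum_{y=y_0-k+1}^{y_0}(J_y^+-\tilde J_y^-)\le0\qquad\text{for }1\le k\le W.
\end{equation}
For fixed $y_0$, all the variables in \eqref{eq:walks} are independent, by Proposition \ref{pr:known}(ii) and its image under the half turn. Both walks have steps distributed as $\mathrm{Exp}(\rho_+)-\mathrm{Exp}(\rho_-)$, where $\rho_\pm=\sqrt{s_\pm}/(1+\sqrt{s_\pm})$. Also
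\[
\delta:=\rho_+/\rho_--1\le\sqrt{s_+/s_-}-1\le\min\Bigl(1,\frac{CRW}{ns}\Bigr)\le\frac{CR}{\sqrt W}.
\]
By Proposition \ref{pr:walk}, the event \eqref{eq:walks} has probability at most $CR^2/W$. The expected number of vertices of $V_0$ at which it holds is thus at most $Cr^3$. Markov's inequality at level $1/4$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:gate}}

By symmetry, let $\kappa=(n,i,a,b)$ be a departure corridor. Put $\ell(x)=b+\sigma(x-a)$ and $x_0=a-2n$. By \eqref{eq:slope}, the endpoints of all queries with corridor $\kappa$ lie in the wedge of Lemma \ref{lm:wedge}. Let $r\ge1$ be an integer. Except with probability $C\exp(-cr^{1/3})$, all their geodesics cross the columns $[a,a+n]$ within $rW$ of $\ell$. If $n<10r$, then on this event $|H(\kappa)|\le2rW+1\le Cr^2$.

Otherwise put $m=\lfloor n/(4r)\rfloor$, and choose $r$ disjoint slabs of $2m+2$ consecutive columns in $[a,a+n]$. We have $rW\le8r^2W(m,\sigma)$. Apply Lemma \ref{lm:slab} to each slab, with parameters $m$ and $8r^2$. The $r$ resulting sets depend on disjoint collections of weights. So with probability at least $1-2^{-r}$, one of them has at most $Cr^6$ elements. On the event of the previous paragraph, this set contains the last vertex, in its column, of every geodesic of the corridor. Hence
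\[
\PP(|H(\kappa)|>Cr^6)\le C\exp(-cr^{1/3})+2^{-r}.\qed
\]

\section{Bounds for the number of shortcuts}\label{sc:hop}

A \emph{plan} deterministically assigns to each flat query two increasing lists of scales, both starting at $1$ and bounded by $D/8$. Write down the departure corridors of the first list in increasing order, followed by the arrival corridors of the second in decreasing order. A pair of consecutive corridors in this sequence is a \emph{link} of the plan. Many queries can share a link.

A gate of scale $n\ge4$ lies at horizontal distance in $[n,3n)$ from its endpoint of the query. So $\Gamma(u,v)$ visits the gates in the order listed. Take as shortcuts all pairs $w\le w'$ in $H(\kappa)\times H(\kappa')$, for all links $(\kappa,\kappa')$. If no query has more than $h$ links, this is an $h$-hopset for the flat queries. By Theorem \ref{th:gate} and the Cauchy--Schwarz inequality,
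\begin{equation}\label{eq:cost}
\EE\bigl(|H(\kappa)|\,|H(\kappa')|\bigr)\le C.
\end{equation}
It remains to count links. Define the \emph{class} of a flat query as the least $p\in\{1,\frac12,\frac14,\dots\}$ with $p\ge\max(s,1/N)$. There are $O(\log N)$ classes.

\begin{lemma}\label{lm:count}
Let $n\le n'$ be scales with $4\le n'\le N$, let $D_0\ge n'$, and put
\[
F(n,n',p)=\frac{N^2\bigl(1+(n'p)^{1/3}\bigr)}{n\,W(n,p)}.
\]
The queries of class $p$ produce at most $CF$ pairs of corridors of scales $n,n'$ at the same end. Those with $D\le D_0$ produce at most $CF\cdot(D_0/n')^2$ such pairs at opposite ends. For all classes together, the same bounds hold with $F$ replaced by $N^2(n')^{1/3}/n$.
\end{lemma}

\begin{proof}
The widths $W,W'$ of the two corridors are comparable to $W(n,p)$ and $W(n',p)$. There are at most $1+(n'p)^{1/3}$ values of $i'$. Given $i'$, the slope $s$ is known to within $5W'/n'$, and $i$ takes at most two values. There are then at most $CN^2/(nW)$ choices of $(a,b)$. If $n=1$, this also bounds the number of choices of the endpoint, with $W=1$.

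We now know the height of $\ell_{uv}$ in one column to within $W\le CW'$. The column $a'$ is at distance $O(d)$ from that one, where $d=n'$ at the same end and $d=D_0$ at opposite ends. So $a'$ has $O(d/n')$ values. The height $\ell_{uv}(a')$ is then known to within $O(W'd/n')$, which leaves $O(d/n')$ values of $b'$.

For the last assertion, repeat the count using only $i'\le(n')^{1/3}$ and $W\ge1$.
\end{proof}

For a parameter $S\ge2$, both bounds use the sequence
\begin{equation}\label{eq:m}
m_0=1,\qquad m_{j+1}=S^3m_j^5,\qquad\text{so that}\qquad m_j=S^{3(5^j-1)/4}.
\end{equation}
Throughout, $k=\lfloor h/2\rfloor$.

\subsection{Proof of Theorem \ref{th:hop} upper bound}

We show that, for all $h\ge2$ and large $N$,
\begin{equation}\label{eq:upper}
\EE M_h(N)\le ChN^2S\qquad\text{if }S\ge\max\bigl(N^{\theta_h},\log^2N\bigr).
\end{equation}
The condition $S\ge N^{\theta_h}$ says that $m_k\ge N$ if $h$ is even, and that $Sm_k^{10/3}\ge N^2$ if $h$ is odd.

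Consider a flat query of class $p$. Let $n_*$ be the largest scale not exceeding $D/8$, so that $D<32n_*$. Put $\nu_0=1$, and for $j\ge1$ let $\nu_j$ be the largest scale not exceeding $m_jp^{-1/2}$. Put $n_j=\min(\nu_j,n_*)$. The departure list is $n_0,\dots,n_k$. The arrival list is $n_0,\dots,n_{k-1}$ for even $h$, and $n_0,\dots,n_k$ for odd $h$. Repetitions within a list are deleted. The query has at most $h$ links, and they are of three kinds.

\emph{Links between different scales.} The scales are $\nu_j<n'\le\nu_{j+1}$ for some $j<k$. Such a link joins opposite ends only if $h$ is even, and then $n'=n_k=n_*$ because $m_k\ge N$. So we can use $D_0=32n'$ in Lemma \ref{lm:count}. For given $j$ and $p$, the number of these links is at most
\[
C\sum_{n'\le\min(\nu_{j+1},N)}F(\nu_j,n',p)\le CN^2\Bigl(\log N+\frac{(\nu_{j+1}p)^{1/3}}{\nu_jW(\nu_j,p)}\Bigr)\le CN^2\bigl(\log N+Sp^{1/6}\bigr).
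\]
Here we used $(\nu_{j+1}p)^{1/3}\le Sm_j^{5/3}p^{1/6}$ and, for $j\ge1$, $\nu_jW(\nu_j,p)\ge\nu_j^{5/3}p^{2/3}\ge cm_j^{5/3}$.

\emph{Links between opposite ends with both scales equal to $n_*$.} For given $p$, there are at most $C\sum_nF(n,n,p)\le CN^2$ of these.

\emph{Links between opposite ends with both scales equal to $\nu_k<n_*$.} These occur only for odd $h$. Take $D_0=N$, and note that $(1+t^{1/3})/(1+t^{2/3})\le2t^{-1/3}$. For given $p$, their number is at most
\[
CN^4\nu_k^{-10/3}p^{-1/3}\le CN^4m_k^{-10/3}p^{4/3}\le CN^2Sp^{4/3}.
\]

Summing over $j$ and $p$ gives at most $ChN^2(S+\log^2N)$ links. Now \eqref{eq:cost} yields \eqref{eq:upper}. For fixed $h$, take $S=N^{\theta_h}$. Markov's inequality gives tightness from above.\qed

\subsection{Proof of Theorem \ref{th:hop} lower bound}

Suppose that $S\ge2$ and $m_k\le N/4$. If $h$ is odd, suppose also that $Sm_k^{10/3}\le N^2$. We show that for $r\ge1$,
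\begin{equation}\label{eq:lower}
\PP\Bigl(M_h(N)\ge\frac{cN^2S}{hr^2}\Bigr)\ge1-Ch\exp(-cr^{1/3}).
\end{equation}
Consider the queries with $u\in[0,N/8]^2$ and $v\in[7N/8,N]\times[N/2,5N/8]$. They are flat, have $D\ge3N/4$, and there are at least $cN^4$ of them. Call one \emph{regular} if the event in \eqref{eq:local} holds for each of $m=m_0,\dots,m_k$. By Markov's inequality, at least half of them are regular, with the probability stated in \eqref{eq:lower}. Fix weights for which this happens, and any $h$-hopset.

We charge each regular query to one shortcut of its chain $w_0,\dots,w_h$. Let $x_j$ be the horizontal distance from $u$ to $w_j$.

Suppose first that $x_k>m_k$. Since $x_0=0$, there is $j<k$ with $x_j\le m_j$ and $x_{j+1}>m_{j+1}$. We charge $(w,w')=(w_j,w_{j+1})$. As $m_{j+1}\ge8m_j$, this pair is too long to be a lattice edge.

We count the queries charged to a given $(w,w')$ with a given $j$. Let $z$ be the first vertex of $\Gamma(w,w')$ that is $\lfloor m_{j+1}/2\rfloor$ columns to the right of $w$. It does not depend on the query. Both $w$ and $z$ lie on $\Gamma(u,v)$, within $m_{j+1}$ columns of $u$. By regularity, $s$ differs from the slope of the segment $wz$ by at most $Crm_{j+1}^{-1/3}$. Moreover, $\ell_{uv}$ passes within $rm_j^{2/3}$ of $w$. So $u$ lies in one of at most $m_j+1$ columns, with at most $Crm_j^{2/3}$ possible rows in each. Likewise $v$ lies in one of at most $N+1$ columns, with at most $CrNm_{j+1}^{-1/3}$ possible rows in each. The number of queries is at most
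\[
Cr^2N^2m_j^{5/3}m_{j+1}^{-1/3}=Cr^2N^2/S.
\]

If $w_{h-k}$ is more than $m_k$ columns from $v$, we argue symmetrically.

In the remaining case, $w_k$ is within $m_k$ columns of $u$ and $w_{h-k}$ is within $m_k$ columns of $v$. These two vertices are at least $N/4$ columns apart. Hence $h$ is odd and $(w_k,w_{k+1})$ is a shortcut, which we charge. Both its ends are within $rm_k^{2/3}$ of $\ell_{uv}$, so it determines $s$ to within $Crm_k^{2/3}/N$. This leaves at most $Crm_k^{5/3}$ choices for each of $u$ and $v$, and hence at most $Cr^2m_k^{10/3}\le Cr^2N^2/S$ queries.

Altogether, each shortcut is charged at most $Chr^2N^2/S$ times, and there are at least $cN^4$ charges. This proves \eqref{eq:lower}.

For fixed $h$ and large $N$, the choice $S=N^{\theta_h}/4$ satisfies the assumptions. A large fixed $r$ gives the bound on the expectation, and $r\to\infty$ gives tightness from below.\qed

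\subsection{Proof of Theorem \ref{th:loglog}}

If $S$ is a fixed power of $\log N$, then \eqref{eq:m} passes both $N/4$ and $N$ at an index $(1+o(1))\log\log N/\log5$.

Take $S=\log^2N$ and the least $k$ with $m_k\ge N$. By \eqref{eq:upper}, $\EE M_{2k}(N)=o(N^2\log^3N)$. So $h_N\le2k$ with probability tending to one.

Next take $S=(\log N)^{A+3}$, $r=\log N$, and the largest $k$ with $m_k\le N/4$. By \eqref{eq:lower}, $M_{2k}(N)>N^2(\log N)^A$ with probability tending to one. Since $M_h$ is nonincreasing in $h$, we then have $h_N>2k$.\qed

\section{Time to answer a query in linear space}\label{sc:oracle}

The corridors of a query depend only on the coordinates of its endpoints. We can therefore go straight to the relevant shortcuts, without searching among all those that leave a vertex.

\subsection{Proof of Theorem \ref{th:oracle}}

Use the same list of scales at both ends. Its largest member is $n_*$, the largest scale not exceeding $D/8$, and the member before $4^e$ is $4^{\lfloor e/2\rfloor}$. A query then has $O(\log\log N)$ links. By the last assertion of Lemma \ref{lm:count}, the number of links in the whole plan is at most
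\[
CN^2\sum_{e\ge1}\bigl(4^{e/3-\lfloor e/2\rfloor}+4^{-2e/3}\bigr)\le CN^2.
\]
For each link $(\kappa,\kappa')$, store the matrix $(T(w,w'))_{w\in H(\kappa),\,w'\in H(\kappa')}$, listing each gate from bottom to top. A link is described by $O(\log N)$ bits, so the static dictionary of \cite{FKS} finds its matrix in constant time, using $O(1)$ words per link. Store also $\lfloor j^{1/3}\rfloor$ for $j\le N$, so that a corridor can be computed in constant time. By \eqref{eq:cost}, the expected size is $O(N^2)$. Everything can be computed in polynomial time from the list of all geodesics.

To answer a query, form the $(\max,+)$ product of the matrices of its links, from left to right. By \eqref{eq:super} the result is at most $T(u,v)$. It equals $T(u,v)$, because the geodesic visits the gates in order.

The first matrix has one row, so a link $(\kappa,\kappa')$ takes time $O(|H(\kappa)||H(\kappa')|)$. By \eqref{eq:cost}, the expected time is $O(\log\log N)$. By Theorem \ref{th:gate} and a union bound, with probability at least $1-1/N$ all gates have size $O(\log^{18}N)$. This gives the last claim.\qed

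\section{Bounds for the length of a label}\label{sc:label}

\subsection{Proof of Theorem \ref{th:label} upper bound}

Use the plan with departure list $1,n_*$ and arrival list $1$. The corridors of a query are then $u,\kappa,v$. Record $w$ and $T(u,w)$ in the label of $u$, and $w$ and $T(w,v)$ in the label of $v$, for all $w\in H(\kappa)$. The decoder maximises $T(u,w)+T(w,v)$ over the vertices $w$ for which both terms are recorded.

By the proof of Lemma \ref{lm:count}, a given endpoint is linked to $O(n^{1/3})$ corridors of scale $n$, and so to $O(N^{1/3})$ in total. Round the passage times to multiples of $N^{-3}$. An entry then takes $O(\log(N+\Omega))$ bits, where $\Omega$ is the total weight of the grid. Theorem \ref{th:gate} and the Cauchy--Schwarz inequality give an expected length of $O(N^{1/3}\log N)$.\qed

\subsection{Proof of Theorem \ref{th:label} lower bound}

Let $K$ be a large constant, $g=\lceil KN^{2/3}\rceil$ and $k=\lfloor N/(8g)\rfloor$. For $1\le i,j\le k$ put
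\[
u^i=(0,ig),\qquad v^j=(N,\lfloor N/2\rfloor+jg),\qquad\Gamma_{ij}=\Gamma(u^i,v^j).
\]
These queries have slopes in $[1/3,1]$. A vertex of $\Gamma_{ij}$, other than an endpoint, is \emph{private} if it lies on none of the other $k^2-1$ geodesics. We will show that private vertices force the $2k$ labels to encode order $k^2$ separate weights.

\begin{lemma}\label{lm:private}
If $K$ is large enough, then for all large $N$ each $\Gamma_{ij}$ has a private vertex with probability at least $9/10$.
\end{lemma}

\begin{proof}
Let $1\le m\le N/4$ be an integer and $1\le t\le(N/m)^{1/3}$. Call $\Gamma_{ij}$, of slope $s$, \emph{$(t,m)$-straight} if it stays within $tN^{2/3}$ of its line, and
\begin{equation}\label{eq:straight}
|w'_2-w_2-sm|\le4tm^{2/3}\qquad\text{for all }w,w'\in\Gamma_{ij}\text{ with }w_1\le N/2,\ w'_1=w_1+m.
\end{equation}
We claim that this fails with probability at most $C(N/m)^2\exp(-ct^{1/3})$.

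The first condition is covered by \eqref{eq:local}. For the second, put $W=W(m,s)$. Apply Lemma \ref{lm:wedge} with $n=m$ and $r=t$, to all multiples $x_0$ of $m$ in $[0,N/2]$, and to lines of slope $s$, spaced $W$ apart, that cover the tube of the first condition. There are at most $C(N/m)^2$ such wedges. A vertex $w$ of the tube with $w_1\le N/2$ lies in the first $m$ columns of one of them, within $W$ of its line. This wedge contains $v^j$, because $5NW/(2m)\ge Nm^{-1/3}\ge tN^{2/3}$. The conclusion of the lemma for $\Gamma(w,v^j)$ gives \eqref{eq:straight}, as $W\le2m^{2/3}$.

Now take two index pairs at $\ell^\infty$-distance $\Delta\ge1$, and put
\[
\lambda=K\Delta,\qquad t=\lambda^{1/10},\qquad m=\lceil N\lambda^{-5/2}\rceil.
\]
Since $K\le\lambda\le N^{1/3}$, these values are admissible and $m\le2N\lambda^{-5/2}$. Suppose that both geodesics are $(t,m)$-straight and that they meet. Their lines are at least $\lambda N^{2/3}$ apart at one side of the grid, and at most $2tN^{2/3}$ apart in the meeting column. So their slopes differ by at least $\lambda N^{-1/3}/2$.

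If they shared vertices in more than $m$ of the columns $[0,N/2]$, their common subpath would contain a pair $w,w'$ as in \eqref{eq:straight}. This would give $m\lambda N^{-1/3}/2\le8tm^{2/3}$, and hence $\lambda^{1/6}\le16\lambda^{1/10}$, which is false for large $K$.

Fix $(i,j)$. There are at most $8\Delta$ index pairs at distance $\Delta$ from it. Outside an event of probability
\[
\sum_{\Delta\ge1}C\Delta(K\Delta)^5\exp\bigl(-c(K\Delta)^{1/30}\bigr),
\]
the geodesic $\Gamma_{ij}$ meets the others in at most $\sum_{\Delta\ge1}16\Delta N(K\Delta)^{-5/2}$ of the columns $[0,N/2]$. For large $K$, the first sum is less than $1/10$ and the second is less than $N/4$.
\end{proof}

Take a labelling of length $b$, and put $q=\lceil k^2/2\rceil$. By Markov's inequality, with probability at least $4/5$ there are $q$ geodesics with a private vertex. With probability at least $1/2$, the labels of the $u^i$ and $v^j$ have total length at most $4kb$. Both events occur with probability at least $3/10$.

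There are at most $2^{8kb+2k}$ choices of these labels, and at most $2^{k^2}(N+1)^{2q}$ choices of $q$ index pairs with distinct vertices $z_{ij}$. Fix one choice of each, and condition on all weights except the $q$ weights $\omega_{z_{ij}}$. If each $z_{ij}$ is private for $\Gamma_{ij}$, then
\[
T(u^i,v^j)=\omega_{z_{ij}}+F_{ij}.
\]
Here $F_{ij}$ is the largest weight, not counting $z_{ij}$, of a path from $u^i$ to $v^j$ that visits $z_{ij}$ and avoids the other chosen vertices. It is fixed by the conditioning. The labels fix the output of the decoder, so each $\omega_{z_{ij}}$ must fall in a given interval of length $2N^{-3}$. This has probability at most $(2N^{-3})^q$. Summing over the choices,
\[
\tfrac3{10}\le2^{8kb+2k+k^2}(8/N)^q.
\]
For large $N$ this gives $b\ge ck\log N\ge cN^{1/3}\log N$.\qed

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: auxiliary estimates}

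We first state the known results on exponential LPP that we use. For $s>0$ put $\rho=\sqrt s/(1+\sqrt s)$. Exponential laws are given by their rates. For $\alpha,\beta\in(0,1)$, let $G^{\alpha,\beta}(m,k)$ be the passage time from the origin to $(m,k)$ after the weights on the horizontal axis are divided by $\alpha$ and those on the vertical axis by $\beta$.

\begin{proposition}\label{pr:known}
Fix $s>0$.
\begin{enumerate}
\item[(i)] Almost surely, each $z\in\ZZ^2$ starts a unique semi-infinite geodesic $\Gamma^s_z$ of asymptotic slope $s$, and any two of these coalesce. The Busemann function $B^s(z,z')=L(z,p)-L(z',p)$, where $p\in\Gamma_z^s\cap\Gamma_{z'}^s$, depends only on the weights at vertices $\ge z\wedge z'$.
\item[(ii)] The variables $J_y^s=B^s((0,y-1),(0,y))$ are $\mathrm{Exp}(\rho)$. For $s<s'$ and $y_0\in\ZZ$, the variables $\{J_y^s:y>y_0\}\cup\{J_y^{s'}:y\le y_0\}$ are mutually independent.
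\item[(iii)] For $m,k\ge1$, the probability that $\Gamma_0^s$ reaches row $k$ before column $m$ equals the probability that the maximising path of $G^{1-\rho,\rho}(m,k)$ starts with a horizontal step.
\item[(iv)] $\displaystyle\EE\exp\bigl((\alpha+\beta-1)G^{\alpha,\beta}(m,k)\bigr)=\Bigl(\frac\alpha{1-\beta}\Bigr)^m\Bigl(\frac\beta{1-\alpha}\Bigr)^k$.
\end{enumerate}
\end{proposition}

For (i), (iii) and the marginal law in (ii), see \cite{S18,S20}. The independence in (ii) is a case of \cite[Theorem 2.1]{Shen}; see also \cite{BBS}. Part (iv) is Rains' identity, in the form used in \cite{EJS}.

The next estimate follows the method of \cite{EJS}. We give the proof because we need constants that stay bounded as $s\to0$.

\begin{proposition}\label{pr:one}
For $0<s\le13$, integers $x\ge1$ and $r\ge1$,
\[
\PP\bigl(\Gamma_0^s\text{ has a vertex }(x,y)\text{ with }|y-sx|>rW(x,s)\bigr)\le Ce^{-cr}.
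\]
\end{proposition}

\begin{proof}
Let $P$ be the probability in Proposition \ref{pr:known}(iii). Take $\delta=\eta\rho$, with $\eta>0$ below a small absolute constant, and put $\alpha=1-\rho-\delta$. A maximising path that starts horizontally still does so if the weights on the horizontal axis increase and those on the vertical axis decrease. On that event, therefore, $G^{\alpha,\rho+2\delta}=G^{\alpha,\rho}$. By the Cauchy--Schwarz inequality and (iv),
\[
P^2\le\EE e^{\delta G^{\alpha,\rho+2\delta}}\,\EE e^{-\delta G^{\alpha,\rho}}
=\Bigl(1+\frac{\delta^2}{(1-\rho)(1-\rho-2\delta)}\Bigr)^m\Bigl(1-\frac{\delta^2}{(\rho+\delta)^2}\Bigr)^k.
\]
Exchanging the roles of the axes gives
\[
(1-P)^2\le\Bigl(1+\frac{\delta^2}{\rho(\rho-2\delta)}\Bigr)^k\Bigl(1-\frac{\delta^2}{(1-\rho+\delta)^2}\Bigr)^m.
\]
Since $\delta/(1-\rho)=\eta\sqrt s$, the logarithms of the two right-hand sides are at most
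\[
\eta^2(ms-k)+C\eta^3(ms+k)\quad\text{and}\quad\eta^2(k-ms)+C\eta^3(ms+k).
\]
Choose $\eta=c|k-ms|/(ms+k)$. We find that $\exp\bigl(-c|k-ms|^3/(ms+k)^2\bigr)$ bounds $P$ if $k>ms$, and bounds $1-P$ if $k<ms$.

Put $d=rW(x,s)$; we may assume $r\ge26$. If the geodesic has a vertex $(x,y)$ with $y>sx+d$, it reaches row $\lceil sx+d\rceil$ before column $x+1$. If it has one with $y<sx-d$, it reaches column $x$ before row $\lfloor sx-d\rfloor+1$. Each event has probability at most $\exp(-cd^3/(sx+d)^2)$, and $d^3/(sx+d)^2\ge r/4$.
\end{proof}

A standard chaining argument extends this to all columns at once.

\begin{proposition}\label{pr:sup}
Let $0<s\le13$ and $n,r\ge1$. With probability at least $1-C\exp(-cr^{1/3})$, every vertex $(x,y)$ of $\Gamma_0^s$ satisfies
\[
|y-sx|\le\Bigl(r+\frac x{5n}\Bigr)W(n,s).
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:chain}
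\PP\bigl(\Gamma_0^s\text{ has a vertex with }x\le n,\ |y-sx|>rW(n,s)\bigr)\le Ce^{-cr}.
\end{equation}
We may assume that $n$ is a power of two and that $r$ is large. Put $n_j=2^{-j}n$ and $W_j=W(n_j,s)$, and let $j_*$ be the first $j\ge0$ with $sn_j\le13$. For $j\le j_*$ we have $2^{-2j/3}W_0\le W_j\le2\cdot2^{-2j/3}W_0$. Hence, for an absolute constant $A$,
\[
d_j:=\sum_{l=0}^jr(l+3)W_l\le ArW_0.
\]
The net of level $j$ consists of the vertices within $ArW_0+2W_j$ of the line $y=sx$ whose column is a multiple of $n_j$ in $[0,n)$ and whose row is a multiple of $\lceil W_j\rceil$. It has at most $Cr4^j$ points. By Proposition \ref{pr:one}, the following holds outside an event of probability $\sum_jCr4^je^{-cr(j+1)}\le Ce^{-cr}$. For each $j\le j_*$ and each net point $z$ of level $j$, the path $\Gamma_z^s$ meets column $z_1+n_j$ only within $r(j+1)W_j$ of height $z_2+sn_j$.

On this event, $\Gamma_0^s$ is within $d_j$ of the line in the columns $n_j,2n_j,\dots,n$. This follows by induction on $j$. For an odd multiple of $n_j$, take a vertex of the path in the preceding multiple, or the origin if that multiple is $0$. From there on, the path lies between the geodesics from the two nearest net points, so the deviation grows by at most $2W_j+r(j+1)W_j$. As the path is monotone, in the remaining columns the deviation is at most $d_{j_*}+13$. This proves \eqref{eq:chain} after a change of constants.

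Finally, for each $j\ge0$ apply \eqref{eq:chain} with length $2^jn$ and parameter $(r+2^j)^{1/3}/10$. Since $W(2^jn,s)\le2^{2j/3}W(n,s)$, the deviation up to column $2^jn$ is at most $(r+2^j)W(n,s)/10$. This implies the stated inequality, and the failure probabilities add up to at most $C\exp(-cr^{1/3})$.
\end{proof}

The last estimate is a standard one for random walks; a version of it is used in \cite{BBS}.

\begin{proposition}\label{pr:walk}
Let $\rho>0$ and $0<\delta\le1$. Let $(Z_k)$ be a random walk whose step is an $\mathrm{Exp}((1+\delta)\rho)$ variable minus an independent $\mathrm{Exp}(\rho)$ variable. Then, for $m\ge1$,
\[
q_m:=\PP(Z_1\le0,\dots,Z_m\le0)\le C(\delta+m^{-1/2}).
\]
\end{proposition}

\begin{proof}
Since $q_m$ is nonincreasing, we may assume $m\le\delta^{-2}$. The relative entropy of $\mathrm{Exp}(\rho)$ with respect to $\mathrm{Exp}((1+\delta)\rho)$ is at most $\delta^2/2$. Comparing with the symmetric walk by Pinsker's inequality gives $\PP(Z_k\le0)\le\frac12+\delta\sqrt k$. By the Sparre Andersen identity \cite[Section XII.7]{Feller}, with $z=1-1/(2m)$,
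\[
\frac{mq_m}2\le\sum_{k\ge0}q_kz^k=\exp\Bigl(\sum_{k\ge1}\frac{z^k}k\PP(Z_k\le0)\Bigr)\le\sqrt{2m}\,e^{C\delta\sqrt m}\le C\sqrt m.\qedhere
\]
\end{proof}

\end{document}
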